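\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Pthm}{Prior Results}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{conj*}{The Lifting Conjectures}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\chr}{\operatorname{char}}

\title{The Degree of the Lifting Problem on $\mathrm{M}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi proved that in characteristic $p$ every family of smooth $n$-pointed curves of genus $g$ acquires a further disjoint section after a finite base change, and deduced the existence of complete subvarieties of $\mathrm{M}_g$ and $\mathrm{M}_{g,n}$. His proof does not bound the degree of the base change. We show that for odd $p$ the least degree that works for the universal family is exponential in $g$. For $n\ge 2$ we construct an explicit base change of degree $p^g(2g-2+n)$, and we prove that for $p$ odd and $g\ge3$ every such base change has degree divisible by $p^{\lfloor (g+1)/3\rfloor}(2g-2+n)$. Similar bounds hold for $n=1$. We also determine all pairs $(g,n)$ for which the lifting conjectures hold in characteristic $0$.
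\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, and let $\M_{g,n}$ be the stack of smooth curves of genus $g$ over $K$ with $n$ distinct marked points. A complete subvariety of $\mathrm{M}_g$ has dimension at most $g-2$ \cite{Di84,Lo95}, while the known examples have dimension about $\log_2 g$; see \cite{St26} for a recent account. These examples are towers of branched covers. To add a floor to such a tower one needs branch points that never collide, and so one needs to add disjoint sections to a given family of curves. Building on work of Zaal \cite{Za99}, Choi \cite{Cho23} isolated this step as follows.

\begin{conj*}
Let $n\ge1$ and $2g-2+n>0$, and let $u:S\to\M_{g,n}$ be a morphism from a variety.
\begin{enumerate}
\item Weak version: for some proper surjection $S'\to S$, the map $S'\to\M_{g,n}$ lifts to $\M_{g,n+1}$.
\item Strong version: the lift can be chosen to pass through any given closed point of $\M_{g,n+1}$ lying over $u(S)$.
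\end{enumerate}
\end{conj*}

We recall what is known about them.

\begin{Pthm}\label{prior}
\begin{enumerate}
\item Both versions hold if $\chr K>0$. The weak version fails if $\chr K=0$, $g\ge3$ and $n>2g+2$ \cite[Theorem 1.4]{Cho23}.
\item Both versions hold if $g=0$ \cite[Theorem 4.16]{Cho23}.
\item The $\psi$ classes on $\overline{\mathrm{M}}_{g,n}$ are semiample exactly when $\chr K>0$, or $g\le1$, or $(g,n)=(2,1)$ \cite{Ke99,Cho25}.
\end{enumerate}
\end{Pthm}

The positive half of (1) is the source of Choi's complete subvarieties. It is deduced from Keel's semiampleness theorem \cite{Ke99}, whose proof raises a line bundle to an unspecified power. To our knowledge no bound on the degree of $S'\to S$ has been given. We give bounds in both directions.

Let $\U_{g,n}\to\M_{g,n}$ be the universal curve. A \emph{lifting divisor} is an effective divisor $T$ on $\U_{g,n}$ that is disjoint from the $n$ marked sections and has positive degree on the fibers. We call this degree the \emph{degree} of $T$. A lifting divisor of degree $N$ solves the weak lifting problem for every $S$ by a finite flat base change of degree $N$. Conversely, every solution for the universal family gives a lifting divisor (Lemma \ref{lem:div}). Our main result is the following.

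\begin{thm}\label{thm:main}
Let $\chr K=p>0$, $n\ge2$ and $2g-2+n>0$.
\begin{enumerate}
\item There is a lifting divisor on $\U_{g,n}$ of degree $p^g(2g-2+n)$.
\item If $p$ is odd and $g\ge3$, the degree of every lifting divisor on $\U_{g,n}$ is divisible by
\[p^{\lfloor (g+1)/3\rfloor}\,(2g-2+n).\]
\end{enumerate}
\end{thm}

The case of one marked point is similar, with less tidy numbers.

\begin{thm}\label{thm:one}
Let $\chr K=p>0$ and $g\ge1$. Put $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$.
\begin{enumerate}
\item There is a lifting divisor on $\U_{g,1}$ of degree $\ell(\ell^{2g}-1)(2g-1)\,p^{\ell(g-1)+1}$.
\item If $p$ is odd and $g\ge3$, the degree of every lifting divisor on $\U_{g,1}$ is divisible by $p^{\lfloor g/3\rfloor}$.
\end{enumerate}
\end{thm}

These theorems sharpen both halves of Prior Results \ref{prior} (1). The first parts make the weak lifting theorem effective, and their proofs do not use Keel's theorem. The second parts show that the exponential growth cannot be avoided. They also explain the failure in characteristic $0$: a lifting divisor there would have degree divisible by almost every prime. This leads to the exact range of the conjectures.

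\begin{cor}\label{cor:range}
Let $n\ge1$ and $2g-2+n>0$. The weak and strong Lifting Conjectures for $(g,n)$ are equivalent. They hold if and only if $\chr K>0$, or $g\le1$, or $(g,n)=(2,1)$.
\end{cor}

For $n\ge2$ the negative part of this corollary can also be extracted from the arguments of \cite[\S4.3]{Cho23}. The new content of this paper is mainly in characteristic $p$, where we also obtain a lower bound for the power in Keel's theorem.

\begin{cor}\label{cor:keel}
Let $\chr K=p$ be odd, $g\ge2$ and $n\ge1$. If $\psi_{n+1}^{\otimes m}$ is globally generated on $\overline{\M}_{g,n+1}$, then $p^{\lfloor (g+1)/3\rfloor}$ divides $m$.
\end{cor}

We do not determine the exact power of $p$, and we prove no lower bound for $p=2$. The explicit divisors address only the weak version. We also do not improve the bound $g\ge3\cdot2^{d-1}$ of \cite{Cho23} for $\mathrm{M}_g$ to contain a complete $d$-fold.

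We now describe the method. Over a cover of degree $p^g$, the line bundle $\cO(x_1-x_2)$ becomes a Frobenius pullback and so acquires a connection. This gives a differential with residues $\pm1$ at $x_1$ and $x_2$, whose zeros therefore avoid both points. The passage from Frobenius pullbacks to logarithmic differentials is classical \cite{Se58,Ka70}.

For the lower bound we restrict the equation $h$ of a lifting divisor to the boundary divisor of curves with an unmarked tail of genus $3$. The key point, Proposition \ref{prop:root}, is that the restriction is a $p$-th power. Its $p$-th root is an equation of the same kind in genus $g-3$, so the argument can be repeated. To prove the key point we expand $h$ to second order in the smoothing parameter of the node. If the restriction had nonzero differential, the coefficients would give an affine or a twisted projective connection on every genus $3$ tail, and these do not exist. The first-order obstruction is the one found by Keel \cite[\S3]{Ke99} and used in \cite{Cho23,Cho25}. The other tools are the sewing of curves \cite{TUY89}, the action of formal vector fields on moduli \cite{Ko87,BS88}, and Bott's vanishing argument \cite{Bo70}.

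\medskip
\textbf{Plan of the paper.} Section \ref{sec:explicit} constructs the explicit lifting divisors. Section \ref{sec:tails} studies the equation of a lifting divisor near a genus $3$ tail. Section \ref{sec:results} deduces the lower bounds and the two corollaries.

\medskip
\textbf{Notation.} For a family of pointed curves $\pi:C\to S$ we write $\omega$ for the relative dualizing sheaf, $x_i$ for the marked sections, $S_i$ for their images, and $\psi_i=x_i^*\omega$. The residue map trivializes $\omega(S_i)$ along $S_i$. Marked points are sometimes labelled by a finite set instead of $\{1,\dots,n\}$. Varieties are irreducible.

\section{Lifting divisors and explicit lifts}\label{sec:explicit}

\subsection{Lifting divisors}
The following is a version of \cite[Propositions 2.6 and 2.9]{Cho23} that keeps track of degrees.

\begin{lem}\label{lem:div}
\begin{enumerate}
\item Let $T$ be a lifting divisor of degree $N$. For every $S\to\M_{g,n}$, the map $S\times_{\M_{g,n}}T\to S$ is finite flat of degree $N$, and $S\times_{\M_{g,n}}T$ maps to $\M_{g,n+1}$ over $\M_{g,n}$.
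\item If the weak Lifting Conjecture holds for $(g,n)$, then a lifting divisor exists.
\item If $Y$ is a variety and $Y\to\M_{g,n}$ is a finite surjection of degree $N$ that lifts to $\M_{g,n+1}$, then there is a lifting divisor of degree $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The stack $\U_{g,n}$ is smooth, so $T$ is Cartier. It misses $S_1$, so it contains no fiber. Hence it is finite flat over $\M_{g,n}$, and it lies in $\M_{g,n+1}=\U_{g,n}\setminus\bigcup S_i$.

(2) Apply the conjecture to a variety finite and \'etale over $\M_{g,n}$. The image of $S'$ in $\U_{g,n}$ is closed, misses the marked sections and surjects onto $\M_{g,n}$. One of its components is therefore a lifting divisor.

(3) Push forward the cycle $[Y]$ to $\U_{g,n}$.
\end{proof}

\subsection{Logarithmic differentials}
Assume $\chr K=p>0$ and put $q=p^g$.

\begin{prop}\label{prop:norm}
Let $C\to S$ be a family of smooth curves of genus $g$ with disjoint sections $x_1,x_2$. There is a section $h_{12}$ of $\omega(S_1+S_2)^{\otimes q}$, compatible with base change, whose residues along $S_1$ and $S_2$ are the constants $1$ and $-1$.
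\end{prop}

\begin{proof}
Let $F:C\to C^{(p)}$ be the relative Frobenius. The pullback map
\[F^*:\Pic^0_{C^{(p)}/S}\longrightarrow\Pic^0_{C/S}\]
is the Verschiebung, an isogeny of degree $q$. Let $P$ be the preimage of the section $\cO(S_1-S_2)$. Then $P\to S$ is finite locally free of rank $q$. The family has a section, so there are line bundles $L$ on $C^{(p)}_P$ and $L_0$ on $P$ with
\[\cO(S_1-S_2)\simeq F^*L\otimes\pi^*L_0\quad\text{on }C_P.\]
Both factors on the right carry canonical connections relative to $P$. This gives a relative connection $\nabla$ on $\cO(S_1-S_2)$. It does not depend on the choices, because these are unique up to line bundles and units from $P$.

Let $e$ be the rational section of $\cO(S_1-S_2)$ with divisor $S_1-S_2$, and put $\eta=\nabla(e)/e$. Locally $\eta$ is $df/f$ plus a regular form, where $f$ has divisor $S_1-S_2$. So $\eta$ is a section of $\omega(S_1+S_2)$ on $C_P$ with residues $1$ and $-1$. Let $h_{12}$ be the norm of $\eta$ along $C_P\to C$. Norms commute with base change, in particular with restriction to $S_1$ and $S_2$. The residues of $h_{12}$ are therefore $1$ and $(-1)^q=-1$.
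\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Choose $t_2,\dots,t_n\in K^\times$ with nonzero sum. Proposition \ref{prop:norm} gives a section
\[h=t_2h_{12}+\dots+t_nh_{1n}\]
of $\omega(S_1+\dots+S_n)^{\otimes q}$ on $\U_{g,n}$. Its residue is $\sum t_i$ along $S_1$ and $-t_i$ along $S_i$ for $i\ge2$. Its zero divisor misses every $S_i$ and has degree $q(2g-2+n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one} (1)]
Let $Y\to\M_{g,1}$ parametrize a point of exact order $\ell$ in the Jacobian. This is a finite \'etale cover of degree $\ell^{2g}-1$. The corresponding line bundle, rigidified along $x_1$, defines a $\mu_\ell$-torsor $\widetilde C$ over the universal curve on $Y$, trivialized over $x_1$. So $\widetilde C\to Y$ is a family of curves of genus $\tilde g=\ell(g-1)+1$, and the preimage of $S_1$ consists of $\ell\ge2$ disjoint sections.

By Theorem \ref{thm:main} (1), there is a divisor on $\widetilde C$ that misses these sections and has fiber degree $p^{\tilde g}(2\tilde g-2+\ell)=p^{\tilde g}\ell(2g-1)$. Its pushforward to $\U_{g,1}$ is a lifting divisor of the stated degree.
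\end{proof}

\section{Normalized sections and tails of genus three}\label{sec:tails}

\subsection{Normalized sections}
Let $A$ be a finite set with $2g-1+|A|>0$. Let $\U^\circ_{g,A}$ be the universal curve over $\M_{g,A\sqcup\{x\}}$ with the sections labelled by $A$ removed. We write $y$ for the moving point and $S_x$ for the remaining section. For $a,b\in\mathbb Z$ put
\[\cL_{a,b}=\pi^*\psi_x^{\otimes a}\otimes\omega^{\otimes b}\big((a+b)S_x\big).\]
This line bundle is canonically trivial along $S_x$.

\begin{defn}
A \emph{normalized section of type $(a,b)$} on $\U^\circ_{g,A}$ is a section of $\cL_{a,b}$ that vanishes nowhere on $S_x$.
\end{defn}

A normalized section remains normalized when it is pulled back to a larger set $A$.

We use Schr\"oer's form of the strong Franchetta theorem \cite{Sch03}: in any characteristic, for $g\ge3$, the Picard group of the generic fiber of $\U_{g,n}\to\M_{g,n}$ is generated by $\omega$ and the marked points. Thus the hypothesis on $T$ in the next lemma is automatic for $g\ge3$.

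\begin{lem}\label{lem:type}
Let $g\ge2$, and let $T$ be a lifting divisor of degree $N$ on $\U_{g,n}$ whose class on the generic fiber is an integral combination of $\omega$ and the marked points. Put $x=x_1$ and $A=\{2,\dots,n\}$. Then $\U^\circ_{g,A}$ carries a normalized section of some type $(a,b)$, where
\begin{enumerate}
\item $N=a+b(2g-1)$ if $n=1$;
\item $a=0$ and $N=b(2g-2+n)$ if $n\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
The base is smooth and the fibers are integral, so
\[\cO(T)\simeq\omega^{\otimes b}\Big(\sum c_iS_i\Big)\otimes\pi^*L\]
for some line bundle $L$ on $\M_{g,n}$. Since $\cO(T)$ is trivial along $S_1$, we have $L\simeq\psi_1^{\otimes a}$ with $a=c_1-b$. So the equation of $T$ restricts to a normalized section of type $(a,b)$, and (1) follows.

For $i\ge2$, triviality along $S_i$ shows that $\psi_1^{\otimes a}\otimes\psi_i^{\otimes(b-c_i)}$ is trivial. Restrict this to the configurations of $n$ points on a fixed curve $X$. On $X^n$ the bundle is then isomorphic to $\cO(\sum_{j<k}c_{jk}\Delta_{jk})$, where the $\Delta_{jk}$ are the diagonals. Its restriction to the $j$-th copy of $X$ does not depend on the other coordinates. Since $g\ge1$, this forces all $c_{jk}$ to vanish. Taking degrees on the first and $i$-th copies gives $a=0$ and $c_i=b$.
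\end{proof}

\subsection{Obstructions to connections}
In this subsection $\chr K\neq2$. A \emph{coordinate} on a smooth family of curves is a local function $w$ such that $dw$ generates $\omega$. If $v$ is another coordinate, primes denote derivatives with respect to $w$. Writing $\delta$ for the increment of $w$, the increment of $v$ is
\begin{equation}\label{eq:taylor}
v'\cdot(\delta+\alpha\delta^2+\beta\delta^3+\cdots),\qquad \alpha=\alpha(v,w)=\frac{v''}{2v'}.
\end{equation}
Put $\sigma(v,w)=\beta-\alpha^2$. If $\chr K\ne3$, then $6\sigma=v'''/v'-\frac32(v''/v')^2$ is the Schwarzian derivative.

\begin{lem}\label{lem:affine}
Let $f:B\to X$ be a finite map of smooth projective curves whose degree is nonzero in $K$, and let $c\in K$. Suppose that for each coordinate $w$ on an open set $U\subseteq X$ we are given a regular function $\Gamma_w$ on $f^{-1}(U)$, and that
\[v'\,\Gamma_v=\Gamma_w+c\,\alpha(v,w).\]
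Then $c\cdot\deg\omega_X=0$ in $K$.
\end{lem}

\begin{proof}
Taking the trace and dividing by $\deg f$, we may assume $B=X$. The cocycle $2\alpha(v,w)\,dw=d\log(dv/dw)$ represents $\pm\deg\omega_X$ in $H^1(X,\omega_X)=K$. The hypothesis says that $c$ times this cocycle is a coboundary.
\end{proof}

The next lemma is Keel's first-order obstruction, with attention to the characteristic.

\begin{lem}\label{lem:two}
If $\U^\circ_{2,A}$ carries a normalized section of type $(a,b)$, then $a=b$ in $K$.
\end{lem}

\begin{proof}
We use the standard complete curves coming from an elliptic quotient, as in \cite[Corollary 4.8]{Cho23}. Let $\rho:X\to E$ be a double cover of an elliptic curve by a curve of genus $2$. Choose distinct nonzero points $e_i\in E$ for $i\in A$. The equations $\rho(x_i)=\rho(x)+e_i$ define a complete curve in $X^{A\sqcup\{x\}}$ that misses all diagonals. It is finite flat of degree $2^{|A|}$ over the $x$-factor. Hence some component, with normalization $B$, has degree over $X$ nonzero in $K$.

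Pull the section back to $B\times X$ and expand it near $S_x$. With $\delta=w(y)-w(x)$, it has the form
\[u\cdot\frac{dw(x)^a\,dw(y)^b}{\delta^{a+b}}\,(1+\Gamma_w\delta+\cdots),\]
where $u$ is a unit independent of $w$. When $w$ is replaced by $v$, formula \eqref{eq:taylor} shows that the fraction is multiplied by $1+(b-a)\alpha\delta+\cdots$. Thus $v'\Gamma_v=\Gamma_w+(a-b)\alpha$. Lemma \ref{lem:affine} gives $2(a-b)=0$ in $K$.
\end{proof}

The second-order obstruction needs a complete family whose degree is under control.

\begin{lem}\label{lem:family}
If $\chr K=p\ge5$, there is a family $C\to B$ of smooth curves of genus $3$ over a smooth projective curve such that the self-intersection number $\omega^2$ is prime to $p$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the moduli space of principally polarized abelian threefolds with symplectic level $4$ structure. The Hodge bundle $\lambda$ extends to an ample line bundle on the minimal compactification $\mathcal A^*$ \cite[Chapter V]{FC90}. On the stack without level structure one has $\lambda^6=1/181440$ \cite{vdG99}. So on $\mathcal A^*$ we have
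\[\lambda^6=\frac{|\mathrm{Sp}_6(\mathbb Z/4)|}{181440}=\frac{2^{21}\cdot1451520}{181440}=2^{24}.\]
Let $\mathcal A^\circ\subset\mathcal A$ be the locus of indecomposable polarizations. Its complement in $\mathcal A^*$ has dimension $4$.

Choose $k$ prime to $p$ with $\lambda^{\otimes k}$ very ample. Five general members of $|k\lambda|$ meet in a complete curve contained in $\mathcal A^\circ$, of $\lambda$-degree $2^{24}k^5$. The Torelli map from the moduli space of smooth genus $3$ curves with level $4$ structure to $\mathcal A^\circ$ is finite and surjective of degree $2$; see \cite{OU73}. It is flat, since both spaces are smooth. The preimage of our curve has $\lambda$-degree $2^{25}k^5$, so one of its components has $\lambda$-degree prime to $p$. Let $B$ be the normalization of that component. Then $\omega^2=12\deg\lambda$ is prime to $p$.
\end{proof}

\begin{lem}\label{lem:proj}
Let $p\ge5$ and let $\pi:C\to B$ be as in Lemma \ref{lem:family}. There are no regular functions $\eta_w,Q_w$, indexed by the coordinates $w$ on $C$, such that
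\[v'\,\eta_v=\eta_w,\qquad (v')^2Q_v=Q_w+\alpha(v,w)\,\eta_w+\sigma(v,w).\]
\end{lem}

\begin{proof}
Suppose they exist. Put $s=(p-1)/2$, so that $s=-\frac12$ in $K$. A local section of $\omega^{\otimes s}$ has the form $f_w\,dw^s=f_v\,dv^s$, with $f_w=(v')^sf_v$. Differentiating gives
\[(v')^{s+1}\partial_vf_v=(\partial_w+\alpha)f_w,\qquad (v')^{s+2}\partial_v^2f_v=(\partial_w^2+3\sigma)f_w.\]
Hence the operators $\partial_w^2+3\eta_w\partial_w-3Q_w$ glue to a relative differential operator $\omega^{\otimes s}\to\omega^{\otimes(s+2)}$ of order $2$ with symbol $1$. Such an operator defines a relative connection on the bundle $J$ of relative $1$-jets of $\omega^{\otimes s}$. In the coordinate $w$ this connection is
\[(f_0,f_1)\longmapsto\big(\partial_wf_0-f_1,\ \partial_wf_1+3\eta_wf_1-3Q_wf_0\big)\,dw.\]

The Atiyah class of $J$ therefore comes from $H^1(C,\pi^*\Omega_B^1\otimes\operatorname{End}J)$. Since $\Omega^1_B$ has rank one, the trace of the square of this class is zero in $H^2(C,\Omega_C^2)=K$. On the other hand, $J$ is an extension of $\omega^{\otimes s}$ by $\omega^{\otimes(s+1)}$. So up to sign this trace equals
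\[\big(s^2+(s+1)^2\big)\,\omega^2=\tfrac12\,\omega^2,\]
which is nonzero in $K$. This is a contradiction.
\end{proof}

\subsection{Removing a tail}
We come to the main step.

\begin{prop}\label{prop:root}
Let $\chr K=p$ be odd, let $g\ge3$ and let $A\neq\emptyset$. Suppose $\U^\circ_{g,A}$ carries a normalized section $h$ of type $(a,b)$. Then $p$ divides $a$ and $b$, and $\U^\circ_{g-3,A\sqcup\{o\}}$ carries a normalized section of type $(a/p,b/p)$.
\end{prop}

\begin{proof}
\emph{Step 1: extension to the boundary.}
Enlarge $\M_{g,A\sqcup\{x\}}$ by adding the stable curves $X\cup X'$ of the following kind. The component $X$ is smooth of genus $g-3$ and carries all the marked points. The component $X'$ is smooth of genus $3$. There is a single node, joining $o\in X$ to $o'\in X'$. Enlarge $\U^\circ_{g,A}$ to a smooth stack $\cV$ by allowing these curves, with $y$ a point of $X$ different from $o$ and from the points of $A$. The new locus is the smooth divisor
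\[\Delta=\U^\circ_{g-3,A\sqcup\{o\}}\times\M_{3,1},\]
with normal bundle $\psi_o^{-1}\otimes\psi_{o'}^{-1}$. The bundle $\cL_{a,b}$ extends to $\cV$ by the same formula, and its restriction to $\Delta$ is pulled back from the first factor.

The divisor $\Delta$ is covered by the complete curves on which only $o'\in X'$ moves. On such a curve $\cL_{a,b}$ is trivial and the normal bundle has degree $-4$. If $h$ had a pole along $\Delta$, its leading coefficient would be a nonzero section of a line bundle of negative degree on these curves. So $h$ is regular on $\cV$. The same argument applies to the function $h|_{S_x}$ and to its inverse. Hence $h$ vanishes nowhere on the closure of $S_x$ in $\cV$.

Regular functions on $\M_{3,1}$ are constant, because $\M_{3,1}\to\M_3$ is proper with connected fibers and the Satake boundary of $\mathrm{M}_3$ has codimension $2$. So $h|_\Delta$ is the pullback of a normalized section $h_0$ of type $(a,b)$ on $\U^\circ_{g-3,A\sqcup\{o\}}$.

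Let $\cN$ be the smooth stack of genus $g-3$ curves with distinct points labelled by $A\sqcup\{x,y,o\}$ and nonzero tangent vectors at $x$ and $y$. We regard $h_0$ as a nonzero function on $\cN$, homogeneous of degrees $a$ and $b$ in the two tangent vectors. Our aim is to show that $dh_0=0$.

\medskip
\emph{Step 2: regluing and sewing.}
Let $\widehat\cN$ parametrize points of $\cN$ together with a formal coordinate $z$ at $o$. It is a limit of smooth stacks of finite type along smooth affine surjections. So a function on $\widehat\cN$ that vanishes at all $K$-points is zero.

Let $\xi$ be an $R$-point of $\widehat\cN$ with underlying curve $X$. Let $\tilde z\in R(\!(z)\!)$ be congruent to $z$ modulo a nilpotent ideal of $R$. Gluing $X\setminus o$ to the formal disc $R[\![\tilde z]\!]\subset R(\!(z)\!)$ gives a new $R$-point $\xi^{\tilde z}$, and this operation is compatible with composition of substitutions \cite{Ko87,BS88}. For $j\ge1$ define a derivation $D_j$ by
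\[f(\xi^{\,z+\epsilon z^{1-j}})=f(\xi)+\epsilon\,D_jf(\xi),\qquad\epsilon^2=0.\]
Computing the commutator of two such substitutions over $R[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$ gives, in every characteristic,
\begin{equation}\label{eq:witt}
[D_i,D_j]=\pm(i-j)D_{i+j}.
\end{equation}

Now let $(X',o')$ be a smooth pointed curve of genus $3$ over $R$, with a formal coordinate $w$ at $o'$. Let $t\in R$ satisfy $t^3=0$. Sewing along $zw=t$ gives a flat deformation of $X\cup X'$, compatible with base change; see \cite{TUY89}. Concretely, one glues $X\setminus o$ and $X'\setminus o'$ to $\Lambda=R[\![z,w]\!]/(zw-t)$. The gluing maps are $\Lambda\to R(\!(z)\!)$ with $w\mapsto t/z$, and $\Lambda\to R(\!(w)\!)$ with $z\mapsto t/w$.

The result is an $R$-point of $\cV$ with tangent vectors at $x$ and $y$, so we can evaluate $h$ on it. Working over $R[t]/(t^3)$, we write the value as
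\[h_0(\xi)+t\,h_1(\xi,w)+t^2h_2(\xi,w).\]
Here $w$ stands for the whole triple $(X',o',w)$. Rescaling $w$ has the same effect as rescaling $t$, so
\begin{equation}\label{eq:scale}
h_j(\xi,cw)=c^{-j}h_j(\xi,w)\qquad(c\in R^\times).
\end{equation}

Next let $\phi(w)=w+\alpha w^2+\beta w^3+\cdots$, and sew along $z\phi(w)=t$. The element $\tilde z=z\phi(w)/w$ satisfies $\tilde zw=t$, and $\tilde z,w$ give another presentation of the ring at the node. On the side of $X$ we have $w=\phi^{-1}(t/z)$, so the image of $\tilde z$ in $R(\!(z)\!)$ is
\[\tilde z=z+\alpha t+(\beta-\alpha^2)\,t^2z^{-1}.\]
Thus sewing $\xi$ to $\phi(w)$ gives the same curve as sewing $\xi^{\tilde z}$ to $w$. Translations of $z$ form a one-parameter group and $p\ne2$, so for any function $f$ on $\widehat\cN$,
\[f(\xi^{\tilde z})=f+\alpha t\,D_1f+t^2\Big((\beta-\alpha^2)D_2f+\tfrac12\alpha^2D_1^2f\Big).\]
Comparing the coefficients of $t$ and $t^2$, we obtain
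\begin{align}
h_1(\xi,\phi(w))&=h_1(\xi,w)+\alpha\,D_1h_0(\xi),\label{eq:first}\\
h_2(\xi,\phi(w))&=h_2(\xi,w)+\alpha\,D_1h_1(\xi,w)+(\beta-\alpha^2)D_2h_0(\xi)+\tfrac12\alpha^2D_1^2h_0(\xi).\label{eq:second}
\end{align}

\medskip
\emph{Step 3: $D_1h_0=0$.}
Fix a $K$-point $\xi$ and a smooth curve $X'$ of genus $3$. A coordinate $w$ on $U\subseteq X'$ gives a formal coordinate $w-w(o')$ at the variable point $o'\in U$. So
\[\Gamma_w=h_1\big(\xi,w-w(o')\big)\]
is a regular function on $U$. By \eqref{eq:taylor}, \eqref{eq:scale} and \eqref{eq:first},
\[v'\Gamma_v=\Gamma_w+D_1h_0(\xi)\,\alpha(v,w).\]
Lemma \ref{lem:affine} gives $4D_1h_0(\xi)=0$. Hence $D_1h_0=0$.

In particular the last term of \eqref{eq:second} vanishes. Also $h_1(\xi,\phi(w))=h_1(\xi,w)$ for all $R$-points $\xi$, and so the same invariance holds for $D_1h_1$.

\medskip
\emph{Step 4: $D_2h_0=0$.}
Fix a $K$-point $\xi$ and put $c=D_2h_0(\xi)$.

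Suppose first that $p\ge5$ and $c\ne0$. Take the tails to be the fibers of the family $C\to B$ of Lemma \ref{lem:family}, with $o'$ a variable point of $C$. For a coordinate $w$ on $C$ put
\[\eta_w=c^{-1}D_1h_1\big(\xi,w-w(o')\big),\qquad Q_w=c^{-1}h_2\big(\xi,w-w(o')\big).\]
By Step 3, \eqref{eq:scale} and \eqref{eq:second}, these functions satisfy the two equations of Lemma \ref{lem:proj}. This is impossible, so $c=0$.

Suppose now that $p=3$. Take $X'$ to be the Artin--Schreier curve $r^3-r=u^2+u^{-1}$, which has genus $3$, and let $o'$ be its point over $u=\infty$. The automorphism $r\mapsto r+1$ fixes $o'$ and has ramification break $2$ there. So it acts on a formal coordinate by $\phi(w)=w+\beta w^3+\cdots$ with $\beta\ne0$. The triples $(X',o',w)$ and $(X',o',\phi(w))$ are isomorphic, so $h_2$ takes the same value on them. Then \eqref{eq:second} gives $\beta c=0$, and again $c=0$.

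\medskip
\emph{Step 5: the $p$-th root.}
By \eqref{eq:witt}, for $j\ge3$ we have
\[[D_1,D_{j-1}]=\pm(j-2)D_j,\qquad[D_2,D_{j-2}]=\pm(j-4)D_j.\]
Since $p$ is odd, $j-2$ and $j-4$ are not both zero in $K$. By induction, $D_jh_0=0$ for all $j\ge1$.

The tangent space of $\cN$ at a $K$-point is
\[H^1\Big(X,\;T_X\big(-2x-2y-o-\textstyle\sum_{i\in A}x_i\big)\Big).\]
Since $X\setminus o$ is affine, this space is spanned by the classes of the principal parts $z^{1-j}\partial_z$ at $o$, for $j\ge1$. Up to sign these are the images of the $D_j$. Therefore $dh_0=0$ on $\cN$.

Applying this to the vector fields that rescale the two tangent vectors gives $ah_0=bh_0=0$. So $p$ divides $a$ and $b$. Since $\cN$ is smooth and $K$ is perfect, $h_0$ is \'etale locally a $p$-th power. The local roots are unique, so they glue to a function on $\cN$, homogeneous of degrees $a/p$ and $b/p$. This is a section of $\cL_{a/p,b/p}$ on the complement of $S_x$. Its $p$-th power is regular and nowhere zero along $S_x$, so by normality the same is true of the section itself.
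\end{proof}

\section{Results on the lifting conjectures}\label{sec:results}

\subsection{Characteristic $p$}

\begin{thm}\label{thm:weights}
Let $\chr K=p$ be odd, and suppose $\U^\circ_{g,A}$ carries a normalized section of type $(a,b)$. Then $p^{\lfloor g/3\rfloor}$ divides $a$ and $b$. If $a=0$, then $p^{\lfloor (g+1)/3\rfloor}$ divides $b$.
\end{thm}

\begin{proof}
We may enlarge $A$ so that it is nonempty. Write $g=3k+r$ with $0\le r\le2$, and apply Proposition \ref{prop:root} $k$ times. This shows that $p^k$ divides $a$ and $b$, and gives a normalized section of type $(a/p^k,b/p^k)$ in genus $r$. If $r=2$ and $a=0$, then $p$ divides $b/p^k$ by Lemma \ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2) and Theorem \ref{thm:one} (2)]
Combine Lemma \ref{lem:type} with Theorem \ref{thm:weights}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:keel}]
Identify $\overline{\M}_{g,n+1}$ with the universal curve over $\overline{\M}_{g,n}$, so that $\psi_{n+1}=\omega(S_1+\dots+S_n)$. This bundle is trivial on $S_1\simeq\overline{\M}_{g,n}$, which is proper, reduced and connected. A section of $\psi_{n+1}^{\otimes m}$ that is nonzero at one point of $S_1$ is therefore nowhere zero on $S_1$. It restricts to a normalized section of type $(0,m)$, and Theorem \ref{thm:weights} applies.
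\end{proof}

\subsection{Characteristic $0$}

\begin{proof}[Proof of Corollary \ref{cor:range}]
In positive characteristic both versions hold by Prior Results \ref{prior} (1). Assume $\chr K=0$.

\emph{The weak version fails for $g\ge3$.} By Lemma \ref{lem:div} it suffices to show that there is no lifting divisor. A lifting divisor of degree $N$ would be defined over a finitely generated subring of $K$. After inverting an element of this ring, it would be a lifting divisor of degree $N$ over every residue field. Choose a residue field of odd characteristic $p>N$. Then $p$ divides $N$ by Theorem \ref{thm:main} (2) or Theorem \ref{thm:one} (2), which is absurd.

\emph{The weak version fails for $g=2$ and $n\ge2$.} The rational Picard group of $\overline{\M}_{2,n+1}$ is generated by $\psi$ classes and boundary classes \cite{AC98}. So a multiple of any lifting divisor satisfies the hypothesis of Lemma \ref{lem:type}. This gives a normalized section of type $(0,b)$ with $b>0$, contradicting Lemma \ref{lem:two}.

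\emph{The strong version holds for $g\le1$ and for $(g,n)=(2,1)$.} Fix a closed point of $\M_{g,n+1}$. It suffices to find a variety $Y$, finite and \'etale over $\M_{g,n}$, and a divisor $T$ on its universal curve that misses the marked sections and contains a lift of this point. Indeed, $S\times_{\M_{g,n}}T$ is then finite flat over $S$, so each of its components surjects onto $S$. We take a component that passes through a point over the given one.

For $g\le1$ we can take $Y$ affine. The bundle $\omega(S_1+\dots+S_n)$ is then ample, and it is trivial on the marked sections. A high power has a section that equals $1$ on every $S_i$ and vanishes at the chosen point.

For $(g,n)=(2,1)$, let $C\to Y_0$ be the universal curve of genus $2$ with level $3$ structure, and let $Y=C$. The base $Y_0$ is affine. Let $\Theta$ be an ample line bundle on the relative Jacobian that is trivial along the zero section. The chosen point $(x_0,y_0)$ of $C\times_{Y_0}C$ is off the diagonal, so the class $y_0-x_0$ is nonzero. A high power of $\Theta$ has a section that equals $1$ on the zero section and vanishes at $y_0-x_0$. Pull back its zero divisor along $(x,y)\mapsto y-x$.
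\end{proof}

We close with the gap left by Theorem \ref{thm:main}. The explicit divisor uses one factor of $p$ for each unit of genus. Proposition \ref{prop:root} forces one factor for every three.

\begin{prob}
For $g\ge3$ and $n\ge2$, find the least $m$ such that $\U_{g,n}$ has a lifting divisor of degree $m(2g-2+n)$. Is $m=p^{\lfloor(g+1)/3\rfloor}$ when $p$ is large compared with $g$?
\end{prob}

\begin{thebibliography}{TUY89}

\bibitem[AC98]{AC98} E. Arbarello and M. Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998), 97--127.

\bibitem[BS88]{BS88} A. Beilinson and V. Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. 118 (1988), 651--701.

\bibitem[Bo70]{Bo70} R. Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970, 127--131.

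\bibitem[Cho23]{Cho23} D. Choi, \emph{Complete subvarieties of $\mathrm{M}_{g,n}$ and a lifting problem}, arXiv:2304.08568.

\bibitem[Cho25]{Cho25} D. Choi, \emph{Extremal effective curves and non-semiample line bundles on $\overline{\mathrm{M}}_{g,n}$}, arXiv:2511.02019.

\bibitem[Di84]{Di84} S. Diaz, \emph{A bound on the dimensions of complete subvarieties of $\mathcal M_g$}, Duke Math. J. 51 (1984), 405--408.

\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Ka70]{Ka70} N. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[Ke99]{Ke99} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999), 253--286.

\bibitem[Ko87]{Ko87} M. Kontsevich, \emph{The Virasoro algebra and Teichm\"uller spaces}, Funct. Anal. Appl. 21 (1987), 156--157.

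\bibitem[Lo95]{Lo95} E. Looijenga, \emph{On the tautological ring of $\mathcal M_g$}, Invent. Math. 121 (1995), 411--419.

\bibitem[OU73]{OU73} F. Oort and K. Ueno, \emph{Principally polarized abelian varieties of dimension two or three are Jacobian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 20 (1973), 377--381.

\bibitem[Sch03]{Sch03} S. Schr\"oer, \emph{The strong Franchetta conjecture in arbitrary characteristics}, Internat. J. Math. 14 (2003), 371--396.

\bibitem[Se58]{Se58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[St26]{St26} C. Stewart, \emph{Complete families of curves in the moduli space of genus $g$ curves}, arXiv:2606.03779.

\bibitem[TUY89]{TUY89} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989), 459--566.

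\bibitem[vdG99]{vdG99} G. van der Geer, \emph{Cycles on the moduli space of abelian varieties}, Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 65--89.

\bibitem[Za99]{Za99} C. Zaal, \emph{A complete surface in $M_6$ in characteristic $>2$}, Compositio Math. 119 (1999), 209--212.

\end{thebibliography}

\end{document}
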